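\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\def\R{\mathbb{R}}
\def\e{\varepsilon}
\def\cK{\mathcal{K}}
\def\cM{\mathcal{M}}
\def\cL{\mathcal{L}}
\def\cE{\mathcal{E}}
\def\dist{\operatorname{dist}}
\def\proof{\noindent\underline{\sf Proof}\hspace{2mm}}
\def\qed{\hfill{\em q.e.d.}\medskip}
\newtheorem{df}{Definition}[section]
\newtheorem{prop}[df]{Proposition}
\newtheorem{lemma}[df]{Lemma}
\newtheorem{teo}[df]{Theorem}
\newtheorem{rem}[df]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{The sharp decay condition for infinitely many positive solutions of nonlinear Schr\"odinger equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\small\noindent{\sc Abstract.} - We study $-\Delta u+a(x)u=u^p$, $u\in H^1(\R^N)$, where $N\ge2$, $p$ is subcritical and $a(x)\to1$ at infinity. Suppose that the integral of $(a-1)^+$ over $\{r<|x|<r+1\}$ tends to zero. We prove that infinitely many positive solutions exist as soon as there is one direction in which $(a-1)^-$ decays exponentially and $(a-1)^+$ does not. No symmetry, smallness or pointwise positivity of $a-1$ is required.

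\noindent We also prove that no fixed exponential rate is sufficient. For every $\eta\in(0,1)$ outside a countable set there is a smooth positive radial potential, equal to $1+e^{-\eta|x|}$ near infinity, for which the positive solution is unique when $p$ is close to $1$. In particular, the smallness assumption in the theorem of Cerami, Passaseo and Solimini cannot be removed.}

\section{Introduction and statement of the main results}

This paper is about the number of positive solutions of
\begin{equation}\label{P}
-\Delta u+a(x)u=u^p\quad\text{in }\R^N,\qquad u\in H^1(\R^N),
\end{equation}
where $N\ge2$, $p>1$, and $p<\frac{N+2}{N-2}$ if $N\ge3$. These solutions describe standing waves of the nonlinear Schr\"odinger equation. After rescaling the limit at infinity, the usual assumptions on the potential read
\begin{equation}\label{A}
a\in L^{N/2}_{\rm loc}(\R^N),\qquad \inf a>0,\qquad \lim_{|x|\to\infty}a(x)=1 .
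\end{equation}
The problem is variational, but the Palais--Smale condition fails. Even one positive solution may require a topological argument, as in \cite{BL}.

Wei and Yan \cite{WY} found infinitely many positive solutions for radial potentials approaching $1$ from above like a power. Cerami, Passaseo and Solimini \cite{CPS} (see also \cite{AW}) did so without symmetry. They assumed
\begin{equation}\label{one}
\lim_{|x|\to\infty}[a(x)-1]e^{\eta|x|}=\infty\quad\text{for some }\eta\in(0,1)
\end{equation}
and that $\sup_x|a-1|_{L^{N/2}(B(x,1))}$ is small.

Later work aimed at removing the smallness assumption. For power decay this was done in the plane in \cite{DPWY,DS} and in higher dimensions in \cite{HLWW}. Zhang \cite{Z} has recently covered $a=1+c|x|^{-\beta}+O(|x|^{-\beta-\theta})$ with $c,\beta,\theta>0$ and $\beta+\theta\ge1$. The result closest to ours is that of Molle and Passaseo \cite{MP}, whose hypotheses are (\ref{A}) and
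\begin{gather}
\lim_{|x|\to\infty}[a(x)-1]e^{\eta|x|}=\infty\quad\text{for every }\eta>0,\label{all}\\
\lim_{r\to\infty}e^{\tilde\eta r}\sup_{|x|=|y|=r}[a(x)-a(y)]=0\quad\text{for some }\tilde\eta>0\label{osc}
\end{gather}
(the journal version adds technical conditions).

Two questions arise. Must $a-1$ be bounded from below at every distant point? Is every $\eta$ needed in (\ref{all}), or would (\ref{one}) suffice? We answer both.

For a unit vector $e$ and $\kappa\in(0,1)$, let $\Gamma_\kappa$ be the convex cone $\bigcup_{s>0}B(se,\kappa s)$. We say that $g\ge0$ {\em decays exponentially in the direction $e$} if $\int_{\Gamma_\kappa}g\,e^{\eta|x|}dx<\infty$ for some $\kappa$ and some $\eta>0$. Let $\lambda_1(a)$ be the infimum of $\int(|Du|^2+au^2)$ over $\int u^2=1$. The following condition is weaker than (\ref{A}):
\begin{equation}\label{A'}
a\in L^{N/2}_{\rm loc}(\R^N),\quad \inf a>-\infty,\quad\lambda_1(a)>0,\quad \lim_{|x|\to\infty}a(x)=1 .
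\end{equation}

\begin{teo}\label{T1}
Let $a$ satisfy (\ref{A'}) and
\begin{equation}\label{shell}
\lim_{r\to\infty}\int_{r<|x|<r+1}(a-1)^+dx=0 .
\end{equation}
Suppose that in some direction $(a-1)^-$ decays exponentially and $(a-1)^+$ does not. Then (\ref{P}) has infinitely many positive solutions, with pairwise different energies.
\end{teo}

For instance, let $a-1$ be integrable and nonnegative near infinity. By compactness of the unit sphere, (\ref{all}) and (\ref{osc}) can then be replaced by the single condition
\[
\int_{\R^N}(a-1)^+e^{\eta|x|}dx=\infty\qquad\text{for every }\eta>0 .
\]
The theorem allows $a-1$ to vanish outside a half-cylinder and to decay arbitrarily slowly inside it. It also applies to $a-1=(Q(x/|x|)+o(1))|x|^{-\beta}$, $\beta>N-1$, whenever the continuous function $Q$ is positive somewhere. Because of (\ref{shell}), it does not contain the result of \cite{MP}; see Remark \ref{R}.

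The next theorem shows that exponential decay is the true borderline.

\begin{teo}\label{T2}
There is a set $\cE_N\subset(0,2]$, with no accumulation point other than $0$, such that the following holds for every $\eta\in(0,1)\setminus\cE_N$.
\begin{itemize}
\item[a)] There are $p_0>1$ and a smooth radial $a$, with $\inf a>0$ and $a=1+e^{-\eta|x|}$ for large $|x|$, such that (\ref{P}) has exactly one positive solution for every $p\in(1,p_0)$.
\item[b)] For every subcritical $p$ there is a smooth radial $a$, with $\lambda_1(a)>0$ and $a=1+e^{-\eta|x|}$ for large $|x|$, such that (\ref{P}) has exactly one positive solution.
\end{itemize}
\end{teo}

The potentials in a) satisfy (\ref{A}), (\ref{one}) and (\ref{osc}), and $\eta$ can be arbitrarily small. So the theorem of \cite{CPS} is false without its smallness assumption, and no fixed $\eta$ can replace ``every $\eta$'' in (\ref{all}). By b), Theorem \ref{T1} is sharp in this sense for every $N$ and $p$.

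To prove Theorem \ref{T1} we link the family of $k$ bumps on a common sphere with a family of $k$ bumps on parallel half-lines. In the second family only one bump at a time has to sit where $a>1$. The use of many bumps on a sphere goes back to \cite{BL}. Comparing levels modulo the ground state energy is an idea of \cite{DS}, which \cite{Z} combines with a different intersection argument.

In Theorem \ref{T2}, a small $\lambda_1(a)$ keeps all bumps far from the origin. We show, with no a priori bound on the energy, that the innermost bumps would have to form an equilibrium on a sphere at relative distance $\eta$. This is possible only for $\eta\in\cE_N$.

Section 2 collects known facts. Section 3 contains the min-max argument and Section 4 the asymptotic analysis of distant bumps. Both theorems are proved in Section 5.

\section{Variational framework and known facts}

We write $V=a-1$, $S(z,r)=\partial B(z,r)$ and $|\cdot|_2$ for the $L^2$ norm. The letters $c,C$ denote positive constants. Under (\ref{A'}), the space $H=\{u\in H^1:\int|a|u^2<\infty\}$ with norm $\|u\|^2=\int(|Du|^2+au^2)$ is a Hilbert space continuously embedded in $H^1$. The nonzero critical points of
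\[
E(u)=\frac12\|u\|^2-\frac1{p+1}\int(u^+)^{p+1},\qquad u\in H,
\]
are positive solutions of (\ref{P}). We write $E_\infty$ for the functional with $a\equiv1$.

\begin{lemma}{\em(see \cite{K,AM})}\label{Lw}
For $a\equiv1$, problem (\ref{P}) has a positive solution $w$, unique up to translations. It is smooth, radial and strictly decreasing, and $w+|Dw|\le Ce^{-|x|}$. The form $E_\infty''(w)$ is coercive on the subspace of $H^1$ that is $L^2$-orthogonal to $w^p$ and to $w^{p-1}\partial_jw$, $j=1,\dots,N$.
\end{lemma}

Set $w_y=w(\cdot-y)$ and $m=E_\infty(w)$. Then $E_\infty(tw)<m$ for $0<t\ne1$. Define
\[
P_y\phi=\int_{B(y,L)}\phi\,\big(w_y^p,\;w_y^{p-1}Dw_y\big)\,dx\in\R^{N+1}.
\]
For $L=\infty$, Lemma \ref{Lw} gives
\begin{equation}\label{coer}
E_\infty''(w_y)[\phi,\phi]+C|P_y\phi|^2\ge c\|\phi\|_{H^1}^2 .
\end{equation}
This persists, with a smaller $c$, for large finite $L$, and we fix such an $L$. The map $\Theta(t,\xi)=P_0(tw_\xi-w)$ has a diagonal invertible differential at $(1,0)$. We fix $\tau\in(0,1/2)$ such that $(1,0)$ is its only zero with $|t-1|\le\tau$, $|\xi|\le\tau$.

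\begin{lemma}{\em(see \cite{BC,BL})}\label{LPS}
If $E$ has a Palais--Smale sequence at the level $b$, then $b=E(u)+lm$ for a critical point $u$ of $E$, possibly zero, and an integer $l\ge0$.
\end{lemma}

Local singularities of $a$ play no role here. Indeed, let $u$ be the weak limit of the sequence $u_n$. Testing $E'(u_n)-E'(u)$ with $\chi^2(u_n-u)$ gives $\|\chi(u_n-u)\|\to0$ for all $\chi\in C_0^\infty$. So $u_n-u$ is a Palais--Smale sequence for $E_\infty$ at the level $b-E(u)$.

If $a$ is bounded, a positive solution $u$ is of class $C^1$ and tends to $0$ at infinity. For Lipschitz $\xi$ with compact support, testing with $u\xi^2$ gives
\begin{equation}\label{gs}
\int|D(u\xi)|^2+(a-u^{p-1})u^2\xi^2=\int u^2|D\xi|^2 ,
\end{equation}
and therefore
\begin{equation}\label{pos}
\int u^{p-1}\phi^2\le\int|D\phi|^2+a\phi^2\qquad\forall\phi\in H^1 .
\end{equation}

The following equilibria are analogous to the balanced stress graphs of \cite{BBK}.

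\begin{df}{\em
We say that $\eta>0$ belongs to $\cE_N$ if there are points $\zeta_1,\dots,\zeta_k\in S(0,1)$ with mutual distances at least $\eta$, and numbers $t_{ij}=t_{ji}\ge0$, not all zero, such that $t_{ij}=0$ unless $|\zeta_i-\zeta_j|=\eta$, and $\sum_jt_{ij}(\zeta_i-\zeta_j)$ is parallel to $\zeta_i$ for every $i$.}
\end{df}

\begin{lemma}\label{LE}
The set $\cE_N$ has no accumulation point other than $0$.
\end{lemma}

\proof A lower bound on $\eta$ bounds $k$. For fixed $k$, the admissible $(\zeta,t,\eta)$ form a semialgebraic set. It has finitely many components, each connected by piecewise $C^1$ paths \cite{BCR}. Along such a path
\[
\eta\eta'\sum_{i,j}t_{ij}=\sum_{i,j}t_{ij}(\zeta_i-\zeta_j)\cdot(\zeta_i'-\zeta_j')=2\sum_i\zeta_i'\cdot\sum_jt_{ij}(\zeta_i-\zeta_j)=0 .
\]
So $\eta$ is constant on each component.\qed

\section{The min-max argument}

In this section $a$ is as in Theorem \ref{T1}, and $e$ is the direction given there. Fix $\kappa<1/10$ such that $V^-$ has a finite exponential moment on $\Gamma_{4\kappa}$, and put $\Gamma=\Gamma_{3\kappa}$. Since $V^-$ is bounded,
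\begin{equation}\label{neg}
\int V^-w_y^2\le Ce^{-c|y|}\qquad\forall y\in\Gamma .
\end{equation}
The function $\Lambda(y)=\int V^+w_y^2$ is continuous, tends to $0$ at infinity and satisfies $\Lambda(y)\ge c\int_{B(y,1)}V^+$. As $V^+$ does not decay exponentially in the direction $e$, there are points $q_n$ with
\begin{equation}\label{qn}
R_n=|q_n|\to\infty,\qquad q_n/R_n\to e,\qquad \Lambda_n=\Lambda(q_n)\ge e^{-o(R_n)} .
\end{equation}
For $x\in(\R^N)^k$ and $t\in[1-\tau,1+\tau]^k$ we set
\[
U_{t,x}=\max_i\,t_iw_{x_i},\qquad U_x=U_{(1,\dots,1),x}.
\]
These functions depend continuously on $(t,x)$ in $H$. Bumps are also glued by a maximum in \cite{MP}. For us the advantage is that the constants below do not depend on $k$.

\begin{lemma}\label{Lup}
There are $\rho,\gamma>0$ and a nonincreasing function $\mu(r)\to0$ with the following property. For every $k$, if $x_1,\dots,x_k\in S(0,r)$ have mutual distances at least $\rho$, then $E(U_{t,x})\le km+\mu(r)$. If in addition some $|x_i-x_j|=\rho$ or some $|t_i-1|=\tau$, then $E(U_{t,x})\le km+\mu(r)-\gamma$.
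\end{lemma}

\proof Choose $\rho$ with $(2w(\rho/2))^{p-1}\le1/2$. Split $\R^N$ into disjoint measurable sets $\Omega_i$ on which $U_{t,x}=t_iw_{x_i}$. Outside $\Omega_i$ we have $t_iw_{x_i}\le t_jw_{x_j}$ for some $j\ne i$, hence $t_iw_{x_i}\le2w(\rho/2)$. There the energy density of $t_iw_{x_i}$ is at least $\frac14(t_iw_{x_i})^2$. Thus
\[
E_\infty(U_{t,x})\le\sum_iE_\infty(t_iw)-\frac1{16}\sum_i\int_{\R^N\setminus\Omega_i}w_{x_i}^2 .
\]
The last sum is at least $\int\min(w_{x_i},w_{x_j})^2$ for any $i\ne j$. So $E_\infty(U_{t,x})\le km$, and $E_\infty(U_{t,x})\le km-\gamma$ in the two special cases. Finally,
\[
\frac12\int VU_{t,x}^2\le C\int V^+(z)\,e^{-2||z|-r|}dz ,
\]
which tends to $0$ as $r\to\infty$ by (\ref{shell}).\qed

We call $y\in\Gamma^k$ {\em $d$-separated} if $|y_i|\ge d$ and $|y_i-y_j|\ge d$ for all $i\ne j$.

\begin{lemma}\label{Llow}
There are $c_0,c_1,\delta>0$, independent of $k$, such that the following holds when $y$ is $d$-separated and $d$ is large, depending on $k$.
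\begin{itemize}
\item[i)] If $\|\phi\|\le\delta$ and $P_{y_i}\phi=0$ for all $i$, then
\[
E(U_y+\phi)\ge km+\frac14\sum_i\Lambda(y_i)+c_0\|\phi\|^2-e^{-c_1d}.
\]
\item[ii)] If $\|U_{t,x}-U_y\|\le\delta$, then after renumbering $|x_i-y_i|<\tau$ and $P_{y_i}(U_{t,x}-U_y)=\Theta(t_i,x_i-y_i)$ for all $i$.
\end{itemize}
\end{lemma}

\proof i) Here $O$ and $o$ refer to $d\to\infty$ with $k$ fixed. Put $\Sigma=\sum_i\Lambda(y_i)$. We have $\|U_y-\sum_iw_{y_i}\|=O(e^{-cd})$. The decay of $w$ and (\ref{neg}) then give
\[
E(U_y)=km+\tfrac12\Sigma+O(e^{-cd}),\qquad
E'(U_y)\phi=\sum_i\int_{B(y_i,d/2)}V^+w_{y_i}\phi+O(e^{-cd})\|\phi\|.
\]
Since $V=o(1)$ on these balls, $|E'(U_y)\phi|\le\big(o(1)\Sigma^{1/2}+O(e^{-cd})\big)\|\phi\|$.

Take smooth $\xi_0,\dots,\xi_k$ with $\sum\xi_i^2=1$ and $\sum|D\xi_i|^2\le Cd^{-2}$, where for $i\ge1$ the function $\xi_i$ equals $1$ on $B(y_i,d/4)$ and is supported in $B(y_i,d/2)$. The form $Q(\phi)=E''(U_y)[\phi,\phi]$ satisfies
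\[
Q(\phi)\ge\sum_iQ(\xi_i\phi)-Cd^{-2}|\phi|_2^2 .
\]
Moreover $Q(\xi_i\phi)\ge c\|\xi_i\phi\|^2$. For $i\ge1$ this follows from (\ref{coer}), and for $i=0$ from $U_y=o(1)$ on the support of $\xi_0$. Hence $Q(\phi)\ge c\|\phi\|^2$, with $c$ independent of $k$.

Since $0\le U_y\le w(0)$, the remainder in the second order Taylor formula is at most $C(\|\phi\|^{\min(3,p+1)}+\|\phi\|^{p+1})$, with $C$ independent of $k$. Young's inequality now gives i) for small $\delta$.

ii) Let $j$ attain the maximum defining $U_{t,x}(y_i)$, and suppose $|x_j-y_i|\ge\tau$. Move from $y_i$ towards $x_j$ by the distance $\tau$. At the new point $U_{t,x}$ is at least $U_{t,x}(y_i)$, while $U_y$ has decreased by $w(0)-w(\tau)$. Both functions have Lipschitz constants independent of $k$, so $|U_{t,x}-U_y|_2\ge c$. This is impossible for small $\delta$. Thus each $B(y_i,\tau)$ contains exactly one of the points $x_j$, which we call $x_i$. For large $d$ we have $U_{t,x}=t_iw_{x_i}$ and $U_y=w_{y_i}$ on $B(y_i,L)$, and ii) follows.\qed

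We also take $\delta$ so small that $\|\phi\|\le\delta$ implies $|\phi|_2\le\frac12|w|_{L^2(B(0,1))}$.

Let $X$ be a bounded smooth manifold of dimension $(N-1)k+1$, without boundary, whose elements are unordered $k$-point subsets of $\R^N$ with mutual distances larger than $\rho$. Let $Y$ be a closed set of $d$-separated $k$-tuples, homeomorphic to $\R^{k-1}$, with $d$ as in Lemma \ref{Llow}. We say that $X$ and $Y$ {\em cross} if $\{y_1,\dots,y_k\}\in X$ for exactly one $y\in Y$, and near this point $Y$ is smooth and transversal to $X$.

Let $\cM$ be the manifold of unordered sets $z=\{(t_i,x_i)\}_i$ with $\{x_i\}_i\in X$ and $|t_i-1|<\tau$. We write $U_z=U_{t,x}$ and $\partial\cM=\overline{\cM}\setminus\cM$.

\begin{lemma}\label{Llink}
Let $X$ and $Y$ cross, and let $0<f<\alpha<c_0\delta^2$. Assume that
\begin{gather*}
E(U_z)\le km+\alpha\ \text{ on }\overline{\cM},\qquad E(U_z)\le km+f\ \text{ on }\partial\cM,\\
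\tfrac14\textstyle\sum_i\Lambda(y_i)-e^{-c_1d}\ge2f\ \text{ on }Y .
\end{gather*}
Then $E$ has a Palais--Smale sequence at a level in $[km+f,km+\alpha]$.
\end{lemma}

\proof Otherwise the flow $h_s$ of $-\nabla E/(1+\|\nabla E\|)$ takes $\{E\le km+\alpha\}$ into $\{E\le km+f\}$ in some time $T$. Set
\[
\phi(s,z,y)=h_s(U_z)-U_y,\qquad \Psi(s,z,y)=(P_{y_1}\phi,\dots,P_{y_k}\phi)\in\R^{(N+1)k}.
\]
Consider the zeros of $\Psi$ in the open subset $\{\|\phi\|<\delta\}$ of $[0,T]\times\cM\times Y$. The functions $h_s(U_z)$ lie in a compact subset of $H$, so $y$ is bounded on the zero set, by our last condition on $\delta$. At each point of the closure of this set, Lemma \ref{Llow} i) gives
\begin{equation}\label{zero}
E(U_z)\ge E(h_s(U_z))\ge km+2f+c_0\|\phi\|^2 .
\end{equation}
This excludes both $z\in\partial\cM$ and $\|\phi\|=\delta$. So the zero set is compact.

Since $\dim(\cM\times Y)=(N+1)k$, the degree modulo $2$ of $\Psi(s,\cdot,\cdot)$ is defined and independent of $s$. For $s=0$, Lemma \ref{Llow} ii) shows that the zeros are given by $t_i=1$ and $x_i=y_i$. There is exactly one, and it is nondegenerate by transversality. For $s=T$ there is none, by (\ref{zero}). This is a contradiction.\qed

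\begin{prop}\label{PPS}
For every $\alpha>0$ there is $k\ge1$ such that $E$ has a Palais--Smale sequence at a level in $(km,km+\alpha]$.
\end{prop}

\proof We may assume that $\alpha$ is smaller than $\gamma$, $c_0\delta^2$ and $m-E_\infty((1\pm\tau)w)$. Choose $r_0$ with $\mu(r_0)\le\alpha$. Then choose $k$ so large that $\overline B(0,r_0)$ contains no $k$ points with mutual distances at least $\rho$. Consider the spheres
\[
S_{n,j}=S(q_n,j\kappa R_n/k),\qquad j=1,\dots,k .
\]

{\em Case 1: for infinitely many $n$ there is $j$ with $\Lambda\le\Lambda_n/40$ on $S_{n,j}$.} Here one bump suffices. Let $X$ be the open ball bounded by $S_{n,j}$, and let $Y=\{q_n\}$, $d=R_n$, $f=\Lambda_n/10$. We have $E(tw_x)\le E_\infty(tw)+2\Lambda(x)$ for $|t-1|\le\tau$. By (\ref{qn}), all assumptions of Lemma \ref{Llink} hold for large $n$, with $1$ in place of $k$. We obtain a level in $(m,m+\alpha]$.

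{\em Case 2: for all large $n$, each $S_{n,j}$ contains a point $z_j$ with $\Lambda(z_j)>\Lambda_n/40$.} Move these points slightly, so that their norms are pairwise different. Along a subsequence, the points $z_j/R_n$ converge to distinct points $\bar z_j\in\overline B(e,\kappa)$. Since $N\ge2$, there is a unit vector $e'\in B(e,\kappa)$ which is parallel to no difference $\bar z_i-\bar z_j$, $i\ne j$. Set
\[
Y=\{(z_1+s_1e',\dots,z_k+s_ke')\ :\ \min_js_j=0\}.
\]
Its elements are $d$-separated with $d=cR_n$, where $c$ does not depend on $n$. Each of them contains one of the points $z_j$. By (\ref{qn}), the inequality on $Y$ in Lemma \ref{Llink} holds with $f=\Lambda_n/400<\alpha$ when $n$ is large. Fix such an $n$.

Choose $r_1>2R_n$ with $\mu(r_1)\le f$. Let $X$ consist of the sets of $k$ points which lie on a common sphere $S(0,r)$, $r<r_1$, and have mutual distances larger than $\rho$. On $\overline X$ we have $r>r_0$, by the choice of $k$. So Lemma \ref{Lup} gives the required bounds on $\overline{\cM}$ and $\partial\cM$.

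Each $|z_j+s_je'|$ has positive derivative in $s_j\ge0$. Hence exactly one element of $Y$ lies on a sphere centred at $0$, the one of radius $\max_j|z_j|<r_1$. For this element exactly one $s_j$ vanishes, so $Y$ is smooth nearby. A vector tangent to both $X$ and $Y$ fixes that point $z_j$, hence fixes $r$, hence is zero. Thus $X$ and $Y$ cross, and Lemma \ref{Llink} applies.\qed

\section{Asymptotic estimates}

In this section we fix $A>0$ and a subcritical $\bar p$, and we assume $|a|\le A$ and $1<p\le\bar p$. We put $\e=p-1$. For a positive solution $u$, the function $v=\log u$ satisfies
\begin{equation}\label{v}
\Delta v+|Dv|^2=a-e^{\e v}.
\end{equation}

\begin{lemma}\label{Lbound}
There is $C_1=C_1(N,A,\bar p)$ such that $u^\e\le C_1$ and $|Dv|\le C_1$.
\end{lemma}

\proof If $\max u^\e$ were unbounded, rescaling at maximum points would give a positive solution of $-\Delta U=U^q$ in $\R^N$ with $1\le q\le\bar p$. There is none: for $q>1$ by \cite{GS}, and for $q=1$ because large balls have first eigenvalue less than $1$. So $\Delta u=(a-u^\e)u$ has a bounded coefficient. Harnack's inequality and gradient estimates then bound $|Du|/u$.\qed

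The rest of the section proves the following statement.

\begin{prop}\label{Pfar}
Let $\eta\in(0,1)\setminus\cE_N$. There is $M=M(N,A,\bar p,\eta)\ge1$ with the following property. Let $a=1+e^{-\eta|x|}$ for $|x|\ge1/\e$, and let $u$ be a positive solution of (\ref{P}) with $u<1/2$ in $B(0,M/\e)$. Then $u<1/2$ in $\R^N$.
\end{prop}

Suppose that this fails. Then there are sequences $a_n,p_n,u_n$ for which the compact sets $K_n=\{u_n\ge1/2\}$ are nonempty and
\[
r_n=\dist(0,K_n)\quad\text{satisfies}\quad\e_nr_n\to\infty .
\]
We mostly omit $n$, take it large, and pass to subsequences freely.

We first note that
\begin{equation}\label{top}
v\le C\e^{-1/3}\quad\text{in }\R^N .
\end{equation}
Indeed, let $x\in K_n$. On $B(x,\e^{-1/3})$ we have $a\le1+e^{-\eta r_n/2}\le1+C\e^{2/3}$. Using the first Dirichlet eigenfunction of this ball in (\ref{pos}), we find a point in it where $u^\e\le1+C\e^{2/3}$. Now $|Dv|\le C_1$ gives (\ref{top}).

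Take any points $z_n\in K_n$, and set $s=s_n=|z_n|$ and $\psi_n(x)=v(sx)/s$. Then $\e s\to\infty$. By Lemma \ref{Lbound} and (\ref{top}), $\psi_n$ converges locally uniformly to a Lipschitz function $\psi\le0$. We may also assume that $K_n/s$ converges in the sense of Kuratowski to a closed set $\cK$, which meets $S(0,1)$. We call $\cK$ the {\em limit set at scale $s$}, and put $\Omega=\R^N\setminus(\cK\cup\{0\})$.

\begin{lemma}\label{Lpsi}
We have
\begin{equation}\label{psi}
\psi(x)=\max\{-\dist(x,\cK),\ \psi(0)-|x|\}.
\end{equation}
Let $x\in\Omega$ satisfy $\dist(x,\cK)<|x|$, and let $x_n/s\to x$. Then every limit point of $Dv(x_n)$ lies in the convex hull of the unit vectors pointing from $x$ to its nearest points in $\cK$.
\end{lemma}

\proof Clearly $\psi=0$ on $\cK$. We show that $\psi<0$ in $\Omega$. Let $u<1/2$ and $a\ge1$ on $\overline B(x_0,R)$, with $\e R$ large. For a small constant $b>0$ put
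\[
\varphi=1+bR\,(1-|x-x_0|^2/R^2)^2,\qquad t=\min_{\overline B(x_0,R)}(-v/\varphi)>0 .
\]
If $t<1/2$, the minimum is attained in the interior. At that point (\ref{v}) gives
\[
\tfrac12\min(1,\e t\varphi)\le1-e^{-\e t\varphi}\le t|\Delta\varphi|+t^2|D\varphi|^2\le Cb\,t\varphi/R .
\]
This is false when $b$ is small and $\e R$ is large. Hence $v(x_0)\le-bR/2$, and so $\psi<0$ in $\Omega$.

Consequently $\e su^\e\to0$ and $s^2|D^2a|\to0$ when $x/s$ stays in a compact subset of $\Omega$. Let $h=-\partial_{ee}v$ for a unit vector $e$. Differentiating (\ref{v}) twice, we get there
\[
\Delta h+2Dv\cdot Dh\ge2h^2-\e u^\e h-|D^2a| .
\]
Let $\xi$ be a cut-off function at scale $s$. At a positive maximum of $\xi^2h$ we have $\xi^2(\Delta h+2Dv\cdot Dh)\le Ch/s$, and therefore $\xi^2h\le C/s$. So the $\psi_n$ are locally uniformly semiconvex in $\Omega$.

By (\ref{v}), $s^{-1}\Delta\psi_n+|D\psi_n|^2\to1$ locally uniformly in $\Omega$. Thus $-\psi$ is a viscosity solution of $|D(-\psi)|=1$ in $\Omega$. In particular $\psi$ is $1$-Lipschitz in $\R^N$, which gives ``$\ge$'' in (\ref{psi}). For $t\in(0,1)$, the function $z\mapsto\psi(z)-t(1-t+|z-x|^2)^{1/2}$ attains its maximum, and the equation prevents this from happening in $\Omega$. Letting $t\to1$ gives ``$\le$''.

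By uniform semiconvexity, limit points of $Dv(x_n)$ belong to the subdifferential of $\psi$ at $x$. For $-\dist(\cdot,\cK)$ this is the convex hull in the statement (see \cite{CS}).\qed

The next lemma rules out extended structures, such as chains of bumps. It combines the convexity of $u^p$ with the first eigenfunction of a half-domain, as in Pacella \cite{Pa}.

\begin{lemma}\label{Lexp}
There is $C_0=C_0(N,A,\bar p)\ge1$ with the following property. Let $\zeta\in\cK$, $0<\delta\le\eta|\zeta|/2$ and $|e|=1$. Suppose that $\cK$ meets the half-ball
\[
\overline B(\zeta,\delta)\cap\{(x-\zeta)\cdot e\ge0\}
\]
only at $\zeta$. Let $\beta$ be the distance from $\cK$ to the curved part of its boundary. Then $\cK\cap B(\zeta,\beta/C_0)=\{\zeta\}$.
\end{lemma}

\proof Let $\cL=-\Delta+a-pu^\e$. We first show that $\cL$ has negative first Dirichlet eigenvalue in $B(z,R)$ whenever $z\in K_n$ and $R=bs$, where $b>0$ is fixed and $a\ge1$ in the ball. Otherwise (\ref{gs}) gives $\e\int u^{p+1}\xi^2\le\int u^2|D\xi|^2$ for all $\xi$ supported in the ball. A second use of (\ref{gs}) yields
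\[
\int u^2\xi^2\le\frac p\e\int u^2|D\xi|^2 .
\]
Take $\xi=e^{-q|x-z|}\min\{1,(R-|x-z|)^+\}$ with $q^2=\e/(4p)$. Since $u\ge c$ on $B(z,1)$ and $1/\e\le R$, (\ref{top}) gives $c\le CR^{N+1}e^{CR^{1/3}-c\sqrt R}$. This is absurd.

Consider the convex domains $D_t=B(s\zeta,s\delta)\cap\{x\cdot e>t\}$. For each small $b>0$, the first eigenvalue of $\cL$ in $D_t$ is negative for $t=s(\zeta\cdot e-b)$. It is positive for $t=s(\zeta\cdot e+b)$, because $u^\e\to0$ in that domain. So it vanishes for some $t=s\,\zeta\cdot e+o(s)$. Let $D=D_t$, and let $\varphi>0$ be the eigenfunction, with $\max\varphi=\varphi(x_0)=1$.

At $x_0$ we have $pu^\e\ge1$, so $v(x_0)\ge-1$ and $x_0/s\to\zeta$. Since $|\Delta\varphi|\le C$ and $D$ is convex, a one-dimensional barrier gives $\varphi\le C\dist(\cdot,\partial D)$. Hence $\dist(x_0,\partial D)\ge c$.

Let a star denote reflection in $\{x\cdot e=t\}$. Then
\[
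\cL(u^*-u)=W+(a-a^*)u^*,\qquad W=(u^*)^p-u^p-pu^\e(u^*-u)\ge0 .
\]
Note that $\beta\le\delta\le\eta|\zeta|/2$. So $|a-a^*|\le e^{-\beta s}$ in $D$, and (\ref{psi}) gives $u^*-u\ge-e^{-\beta s+o(s)}$ on $\partial D$. Multiply by $\varphi$ and integrate by parts. Since $\int_{\partial D}|\partial_\nu\varphi|\le Cs^N$, we obtain
\begin{equation}\label{W}
\int_D\varphi W\le e^{-\beta s+o(s)} .
\end{equation}

Now let $\zeta'\in\cK$ with $0<|\zeta'-\zeta|<\delta$, and choose $z'\in K_n$ with $z'/s\to\zeta'$. Let $z''$ be the reflection of $z'$. Then $z''/s$ tends to an interior point of the half-ball, which is not in $\cK$. So on $B(z'',1)$ we have $u^*\ge c$ and $u^\e\to0$, whence $W\ge u^*((u^*)^\e-pu^\e)\ge c$. Harnack's inequality along the segment from $x_0$ to $z''$ gives $\varphi\ge e^{-C_0|\zeta'-\zeta|s+o(s)}$ on that ball. By (\ref{W}), $C_0|\zeta'-\zeta|\ge\beta$.\qed

We now compute the forces acting at an isolated point $\zeta$ of $\cK$. Put
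\[
d(\zeta)=\dist(\zeta,\cK\setminus\{\zeta\}),\qquad \ell(\zeta)=\min\{d(\zeta),\eta|\zeta|\},\qquad\theta_\zeta(x)=\frac{x-\zeta}{|x-\zeta|}.
\]
The {\em midpoints} of $\zeta$ are the points $(\zeta+\zeta')/2$ with $\zeta'\in\cK$ and $|\zeta'-\zeta|=\ell(\zeta)$.

\begin{lemma}\label{Lforce}
Let $\zeta$ be isolated in $\cK$, with $|\zeta|\ge1$ and $\ell=\ell(\zeta)\le\eta$. There are numbers $F_n^\zeta=e^{-\eta|\zeta|s+o(s)}$ and positive measures $\nu_n^\zeta$, of total mass $|\nu_n^\zeta|$, with the following properties.
\begin{itemize}
\item[i)] Every neighbourhood of a midpoint has mass $e^{-\ell s+o(s)}$. The complement of any neighbourhood of the set of midpoints has mass at most $e^{-(\ell+c)s}$ for some $c>0$.
\item[ii)] $\displaystyle\int\theta_\zeta\,d\nu_n^\zeta+F_n^\zeta\frac\zeta{|\zeta|}=o\big(|\nu_n^\zeta|+F_n^\zeta\big)$.
\item[iii)] Let $\zeta'$ be another such point, with $\ell(\zeta')=|\zeta-\zeta'|=\ell$. Then $\nu_n^\zeta(B)/\nu_n^{\zeta'}(B)\to1$ for every small ball $B$ centred at $(\zeta+\zeta')/2$.
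\end{itemize}
\end{lemma}

\proof The tensor
\[
T=Du\otimes Du-\Big(\tfrac12|Du|^2+\tfrac12au^2-\tfrac1{p+1}u^{p+1}\Big)I
\]
satisfies $|T|\le Cu^2$ and $\operatorname{div}T=-\frac12u^2Da$ for $|x|>1/\e$. So, for $\chi$ compactly supported in that region,
\begin{equation}\label{flux}
\int T\,D\chi=\frac12\int\chi u^2Da .
\end{equation}
We choose $\chi$ so that it varies along the valleys of $u$.

Fix a small $\delta>0$ and put $B_0=\overline B(\zeta,\ell/2+2\delta)$. Since $\ell<1\le|\zeta|$, we have $\dist(x,\cK)<|x|$ near $B_0$, and so $\psi=-\dist(\cdot,\cK)$ there. By the cosine rule, if $x\in B_0$ has a nearest point $\zeta'\ne\zeta$ in $\cK$, then
\begin{equation}\label{cos}
\theta_\zeta(x)\cdot\frac{\zeta'-x}{|\zeta'-x|}\ge\frac34 .
\end{equation}
Let $\chi_0$ be a cut-off function supported in $B_0$ and equal to $1$ on $B(\zeta,\ell/2+\delta)$. Let $G$ be smooth and nonincreasing, with $G=1$ on $(-\infty,-\frac12]$, $G=0$ on $[\frac12,\infty)$ and $G'(0)<0$. Set
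\[
g(x)=\theta_\zeta(x/s)\cdot Dv(x),\qquad \chi_\zeta(x)=\chi_0(x/s)\,G(g(x))\quad\text{if }|x/s-\zeta|\ge\ell/4,
\]
and $\chi_\zeta=1$ otherwise. By Lemma \ref{Lpsi}, $G(g)=1$ when $x/s$ is near a point of $B_0\setminus\{\zeta\}$ whose only nearest point is $\zeta$. In particular $\chi_\zeta$ is smooth. By (\ref{cos}), $G(g)=0$ when $x/s$ is near a point of $B_0$ for which $\zeta$ is not a nearest point. Elliptic estimates give $|Dg|\le C$. We define $\nu_n^\zeta$ as the image under $x\mapsto x/s$ of
\[
\tfrac12\,\chi_0(x/s)\,|G'(g)|\,(1-g^2)^2u^2\,dx,\qquad |x/s-\zeta|\ge\ell/4 .
\]

The support of $\nu_n^\zeta$ and the rescaled support of $D\chi_\zeta$ accumulate only at points $x$ where $\psi(x)=-|x-\zeta|\le-\ell/2$. Among these points, equality holds only at midpoints. This gives the upper bounds in i), and the same bounds for $\int|T D\chi_\zeta|$. Along the ray from $\zeta$ through a midpoint, $g$ passes from about $-1$ to about $1$. So $g$ vanishes at points whose rescalings tend to the midpoint. Since $|Dg|\le C$, this gives the lower bound in i).

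Let $x_n/s$ tend to a midpoint $\zeta+\ell\theta/2$, with $|g(x_n)|\le1/2$. The functions $u(x_n+\cdot)/u(x_n)$ converge in $C^2_{\rm loc}$ to a positive solution of $\Delta U=U$. The nearest points of the midpoint are exactly $\zeta$ and $\zeta+\ell\theta$. By Lemma \ref{Lpsi}, $DU$ is therefore parallel to $\theta$, so $U$ depends only on $\theta\cdot x$. It follows that at $x_n$
\[
Dg=(1-g^2)\theta+o(1),\qquad T\theta=-\tfrac12u^2\big[(1-g^2)\theta+o(1)\big].
\]
Thus, near the midpoints, $TD\chi_\zeta\,dx$ corresponds to $(\theta_\zeta+o(1))\,d\nu_n^\zeta$.

On $B_0$ the function $2\psi(x)-\eta|x|$ attains its maximum only at $\zeta$. So for $\chi=\chi_\zeta$ the right side of (\ref{flux}) equals $-F_n^\zeta(\zeta/|\zeta|+o(1))$, where
\[
F_n^\zeta=\frac\eta2\int\chi_\zeta u^2e^{-\eta|x|}=e^{-\eta|\zeta|s+o(s)} .
\]
By the definition of $\ell$ we have $|\nu_n^\zeta|+F_n^\zeta\ge e^{-\ell s+o(s)}$. So all remaining terms are negligible, and ii) follows.

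For iii), let $\chi_1$ be a cut-off function supported in $B$ and equal to $1$ near its centre. Use (\ref{flux}) with $\chi=\chi_1(\cdot/s)(\chi_\zeta+\chi_{\zeta'}-1)$. The last factor vanishes away from the hyperplane bisecting $[\zeta,\zeta']$. On this hyperplane, $\psi<-\ell/2$ in $B$ except at the centre. Hence the term containing $D\chi_1$ is at most $e^{-(\ell+c)s}$, and so is the right side of (\ref{flux}). What remains is $\nu_n^\zeta(B)-\nu_n^{\zeta'}(B)=o\big(\nu_n^\zeta(B)+\nu_n^{\zeta'}(B)\big)$.\qed

\noindent\underline{\sf Proof of Proposition \ref{Pfar}}\hspace{2mm}
Put $\sigma=\eta/(10C_0)$. Call $z\in K_n$ {\em good} if no $x\in K_n$ satisfies $\sigma^2|z|\le|x-z|\le\sigma|z|$.

{\em Step 1. At any scale, if $\zeta\ne0$ is a limit of rescaled good points, then $d(\zeta)\ge\sigma|\zeta|$.}

The set $\cK$ does not meet the annulus $\sigma^2|\zeta|<|x-\zeta|<\sigma|\zeta|$. Let $\zeta_1$ be a point of largest norm in $\cK\cap\overline B(\zeta,\sigma^2|\zeta|)$. Lemma \ref{Lexp} applies at $\zeta_1$, with $e=\zeta_1/|\zeta_1|$, $\delta=\sigma|\zeta|/2$ and $\beta\ge\sigma|\zeta|/4$. Since $\beta/C_0>2\sigma^2|\zeta|$, the set $\cK\cap\overline B(\zeta,\sigma^2|\zeta|)$ is a single point.

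{\em Step 2. If $d(\zeta)\ge\sigma|\zeta|$ for all $\zeta\in\cK$ with $|\zeta|>1$, then $d(\zeta)\ge\eta$ for all $\zeta\in\cK$ with $|\zeta|\ge1$.}

Each $\zeta\in\cK\cap S(0,1)$ has a neighbourhood in which $\cK\subset\overline B(0,1)$. By Lemma \ref{Lexp} it is isolated. So $\cK\cap\{|x|\ge1\}$ is closed and discrete, and only finitely many of its points have $d(\zeta)\le\eta$.

Suppose that the minimum $\ell$ of $d$ on this set is less than $\eta$. Let $\zeta$ be a minimum point of largest norm. Every $\zeta'\in\cK$ at distance $\ell$ from $\zeta$ has $|\zeta'|\le|\zeta|$, so $\zeta\cdot\theta_\zeta\le-\ell/2$ at all midpoints. Moreover $F_n^\zeta=o(|\nu_n^\zeta|)$. This contradicts i) and ii) of Lemma \ref{Lforce}.

{\em Step 3. For large $n$, all points of $K_n$ are good.}

Otherwise, let $z_n$ have largest norm among the points that are not good, and take $s=|z_n|$. By Steps 1 and 2, the limit $\zeta$ of $z_n/s$ has $d(\zeta)\ge\eta$. But $d(\zeta)\le\sigma<\eta$, since $z_n$ is not good.

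{\em Step 4. Conclusion.}

Take $s=r_n$, so that $\cK\subset\{|x|\ge1\}$. By the previous steps, $d(\zeta)\ge\max\{\eta,\sigma|\zeta|\}$ on $\cK$. Let $\zeta_1,\dots,\zeta_k$ be the points of $\cK$ with $|\zeta|=1$ or $d(\zeta)=\eta$. They form a finite nonempty set, and $\ell(\zeta_i)=\eta$ for each $i$.

Divide the relations ii) of Lemma \ref{Lforce} by $\sum_i(|\nu_n^{\zeta_i}|+F_n^{\zeta_i})=e^{-\eta s+o(s)}$, and pass to the limit. We obtain numbers $t_{ij}\ge0$ and $f_i\ge0$, not all zero, with
\[
\sum_jt_{ij}(\zeta_i-\zeta_j)=f_i\zeta_i\qquad\text{for }i=1,\dots,k.
\]
Here $t_{ij}=t_{ji}$ by iii), $t_{ij}=0$ unless $|\zeta_i-\zeta_j|=\eta$, and $f_i=0$ unless $|\zeta_i|=1$. Clearly some $t_{ij}$ is positive.

Among the points carrying a positive $t_{ij}$, let $\zeta_i$ have largest norm. The scalar product of its equation with $\zeta_i$ gives $f_i>0$, so $|\zeta_i|=1$. Hence all these points lie on $S(0,1)$. This means that $\eta\in\cE_N$, a contradiction.\qed

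\section{Proof of the main results and final remarks}

\noindent\underline{\sf Proof of Theorem \ref{T1}}\hspace{2mm}
By Proposition \ref{PPS} and Lemma \ref{LPS}, for every $\alpha\in(0,m)$ there is a critical point $u$ with $E(u)\in m\mathbb{Z}+(0,\alpha]$. It is nonzero, so it is a positive solution. Letting $\alpha\to0$, we see that the energies of these solutions take infinitely many values modulo $m$.\qed

\noindent\underline{\sf Proof of Theorem \ref{T2}}\hspace{2mm}
The assertion on $\cE_N$ is Lemma \ref{LE}. The potentials below are radial and have $0<\lambda_1(a)<1$. So a positive solution exists, by minimization among radial functions \cite{S}. Moreover $\lambda_1(a)$ is a simple isolated eigenvalue of $-\Delta+a$, so the second min-max value satisfies $\lambda_2(a)>\lambda_1(a)$.

For uniqueness it is enough to show that every positive solution satisfies
\begin{equation}\label{small}
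p\max u^\e<\lambda_2(a).
\end{equation}
Indeed, if $u_1\ne u_2$ are two such solutions, then $u_1-u_2$ lies in the kernel of $-\Delta+a-q$, where $q=\int_0^1p(tu_1+(1-t)u_2)^\e dt$. Since $q>u_1^\e$, testing with $u_1$ shows that the first eigenvalue of this operator is negative. By (\ref{small}), its second min-max value is positive. So the kernel is trivial.

We shall use two more facts. First, (\ref{pos}) and Lemma \ref{Lbound} give
\begin{equation}\label{rej}
u(x)^\e\le e^{C_1\e|x|}\,\frac{\int|D\phi|^2+a\phi^2}{\int e^{-C_1\e|y|}\phi^2(y)\,dy}\qquad\forall\phi\in H^1\setminus\{0\}.
\end{equation}
Second, let $u<1/2$ everywhere and $a\ge1$ outside a ball. Then $u$ attains its maximum in that ball, since $u^\e\ge a$ at a maximum point.

a) Fix $A=2$ and a subcritical $\bar p\le2$. This determines $C_1$ and $M$. Choose a smooth radial $a$ with $0<a\le2$, equal to $1+e^{-\eta|x|}$ outside some ball $B(0,R)$, and such that
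\[
\lambda_1(a)\,e^{C_1M}<1/2 .
\]
It suffices to make $a$ small on a large ball. Let $\phi$ be the first eigenfunction of $-\Delta+a$. As $p\to1$, the quotient in (\ref{rej}) tends to $\lambda_1(a)$.

So for $p$ close to $1$ we have $R\le1/\e$, and every positive solution satisfies $u^\e<1/2$, hence $u<1/2$, in $B(0,M/\e)$. By Proposition \ref{Pfar}, $u<1/2$ everywhere. Its maximum is then attained in $\overline B(0,R)$. Now (\ref{rej}) gives $p\max u^\e\le\lambda_1(a)+o(1)$ as $p\to1$, uniformly in $u$. This proves (\ref{small}).

b) Let $a_0\ge1$ be smooth, radial and equal to $1+e^{-\eta|x|}$ for $|x|\ge1/\e$. Let $b\ge0$ be a nonzero smooth radial function supported in $B(0,1/\e)$, and put $a_t=a_0-tb$. Let $t_0>0$ be the first zero of $t\mapsto\lambda_1(a_t)$, and let $\phi$ be the first eigenfunction for $a_{t_0}$. We take $\bar p=p$ and $A=\sup_{0\le t\le t_0}\sup|a_t|$.

For $a=a_t$, the numerator in (\ref{rej}) equals $(t_0-t)\int b\phi^2$. So as $t\uparrow t_0$, all positive solutions tend to $0$ uniformly in $\overline B(0,M/\e)$. By Proposition \ref{Pfar} they are less than $1/2$ everywhere, and therefore $\max u\to0$. Since $\lambda_2(a_t)\ge\lambda_2(a_{t_0})>0$, (\ref{small}) holds for $t<t_0$ close to $t_0$.\qed

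\begin{rem}\label{R}{\em
Condition (\ref{shell}) is used only in Lemma \ref{Lup}. It holds for all radial decay profiles between $o(|x|^{1-N})$ and the exponential ones, so it is no restriction near the borderline studied here. It does exclude the slower, almost radial tails allowed in \cite{MP,Z}. We do not know whether it can be dropped.}
\end{rem}

\begin{rem}{\em
The potentials in Theorem \ref{T2} lie below $1$ on part of a ball. Our argument does not decide whether (\ref{one}) suffices when $a\ge1$ everywhere, or whether a) holds for every subcritical $p$.}
\end{rem}

\end{document}
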